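# BICROSSPRODUCT STRUCTURE AND CLASSIFICATION OF THE DEFORMATIONS OF INHOMOGENEOUS LIE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak h$ be any semisimple Lie algebra and $V$ any faithful module. The quantum deformations of $\mathfrak h\ltimes V$ with commuting translations are classified up to twist, to all orders. Each is a twist of an explicit quasi-Hopf bicrossproduct, and the twist classes correspond bijectively to homogeneous momentum spaces with an invariant cohomology class of degree three. The Etingof–Kazhdan quantization of every Lie bialgebra structure on $\mathfrak h\ltimes V$ is of this kind. Ordinary Hopf bicrossproducts suffice for the Poincaré algebras, but not in general. Irreducible algebras containing the dilatation, and the (dual) groups with no formal parameter, are also treated.

## 1. Introduction

An İnönü–Wigner contraction [2] turns a Lie algebra into a semidirect sum $\mathfrak h\ltimes V$ of a subalgebra and an abelian ideal. Celeghini *et al.* [3] extended the procedure to quantum algebras, and the $\kappa$-Poincaré algebra [4] was found in this way. Majid and Ruegg [6] recognised it as a bicrossproduct [5], the Hopf algebra counterpart of a semidirect product.

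De Azcárraga, del Olmo, Pérez Bueno and Santander [1] asked whether this is the general pattern for deformations of contracted simple algebras. They established it for one deformation of each affine Cayley–Klein algebra, and noted that it fails for $U_q(\mathfrak e(2))$. A general answer requires control of *all* the deformations of an inhomogeneous algebra.

The closest earlier results are the following.

- Podleś and Woronowicz [7] reduced a class of inhomogeneous quantum groups with irreducible $V$ to equations on their structure constants, and studied these for the four-dimensional Poincaré group.
- Zakrzewski [8] computed $H^1(\mathfrak g,\Lambda^2\mathfrak g)$ and $(\Lambda^3\mathfrak g)^{\mathfrak g}$ for $\mathfrak g=\mathfrak{iso}(p,q)$. This settles the problem for those algebras to first order.
- Young and Zegers [9] studied twists of certain contracted quantum algebras.
- Zwicknagl [10] found the simple modules over a simple algebra to which a Belavin–Drinfeld structure extends after a centre is added.

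Quantization functors [12, 13] apply to all Lie (quasi-)bialgebras, but they neither determine these structures nor give closed formulae.

The aim of this paper is to answer the question of [1] for every semisimple $\mathfrak h$ and every faithful $V$, reducible or not. Twisting can destroy a bicrossproduct form, so the answer has to be given up to twist. Theorem 1 states that every deformation with commuting translations is a twist of an explicit quasi-Hopf bicrossproduct $B(\mathfrak l,\omega)$. Here $\mathfrak l\supset\mathfrak h$ is a Lie algebra with $\mathfrak l/\mathfrak h=V^*$, and $\omega\in H^3(\mathfrak l,\mathfrak h)$. The pair $(\mathfrak l,\omega)$ is a complete invariant. Thus the homogeneous part can never be $q$-deformed, and the whole deformation lies in the geometry of momentum space.

The algebras $B(\mathfrak l,\omega)$ are Lie versions of quasi-Hopf algebras known for a finite group with a subgroup and a transversal [14, 15]. For $\mathfrak{iso}(p,q)$ they describe the addition of momenta in Snyder's model [16]. The order-by-order method is Drinfeld's [11]. What is new is that these models exhaust the deformations.

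Section 2 contains the definitions and a vanishing theorem. Section 3 constructs the models, and Section 4 proves the classification. Section 5 gives applications, including an example where Hopf bicrossproducts do not suffice. Sections 6 and 7 deal with the dilatation and with the dual groups. A comparison lemma is proved in the Appendix.

## 2. Inhomogeneous algebras and their deformations

### 2.1 Affine deformations

The ground field $\Bbbk$ is $\mathbb R$ or $\mathbb C$. Except in Section 6, $\mathfrak h$ is semisimple and $V$ is a finite-dimensional faithful $\mathfrak h$-module. Put $\mathfrak g=\mathfrak h\ltimes V$, $U=U\mathfrak g$ and $S=S(V)\subset U$. The augmentation ideals are $\bar U$ and $\bar S$, and $\Delta_0$ is the usual coproduct. Tensor products of power series are completed.

A *deformation* is a quasi-bialgebra structure on $U[[\lambda]]$, with undeformed unit and counit, which reduces to $(U,\Delta_0,1)$ modulo $\lambda$. Besides multiplicativity of $\Delta$ and the counit conditions, the axioms are

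$$(\mathrm{id}\otimes\Delta)\Delta(u)=\Phi\,(\Delta\otimes \mathrm{id})\Delta(u)\,\Phi^{-1},\tag{2.1}$$

$$\Phi_{1,2,34}\,\Phi_{12,3,4}=\Phi_{2,3,4}\,\Phi_{1,23,4}\,\Phi_{1,2,3}.\tag{2.2}$$

An antipode then exists automatically [11]. A *Hopf* deformation has $\Phi=1$.

An *equivalence* is a transport of structure by a linear map $\sigma\equiv\mathrm{id}\pmod\lambda$ preserving unit and counit, followed by a twist

$$\Delta\mapsto F\Delta F^{-1},\qquad \Phi\mapsto F_{2,3}F_{1,23}\,\Phi\,F_{12,3}^{-1}F_{1,2}^{-1},\tag{2.3}$$

where $F-1\in\lambda\bar U^{\otimes2}[[\lambda]]$. A deformation is *affine* if it is equivalent to one with undeformed product.

This condition means that the translations commute. Indeed, suppose that a deformation contains a lift of $\mathfrak h$, and a commutative subalgebra which deforms $S$ and is stable under $\mathfrak h$. By complete reducibility, $V$ lifts equivariantly to that subalgebra. The resulting homomorphism from $U[[\lambda]]$ is bijective, because it is so modulo $\lambda$.

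Every bicrossproduct of $U\mathfrak h$ with commuting translations is therefore affine, even when it is written with deformed commutators $[J,P]$ as in [1]. The condition excludes a curvature of spacetime itself, as in the passage from the Poincaré to the de Sitter algebra.

### 2.2 The linearised equations

This subsection applies to any finite-dimensional $\mathfrak g$. Cochains of $\mathfrak g$ with values in $\bar U^{\otimes j}$ carry two commuting differentials. One is the Chevalley–Eilenberg differential $d$ for the adjoint action. The other is

$$b\psi=1\otimes\psi+\sum_{i=1}^j(-1)^i\Delta_0^{(i)}\psi+(-1)^{j+1}\psi\otimes1,$$

where $\Delta_0^{(i)}$ acts on the $i$-th factor.

Identify the coalgebras $U$ and $S(\mathfrak g)$ by symmetrisation. The cohomology of $b$ is $\Lambda^j\mathfrak g$ [11]. Let $\pi$ be the projection onto it, obtained by antisymmetrising the component in $\mathfrak g^{\otimes j}$. The complex is a direct sum of finite-dimensional complexes of $GL(\mathfrak g)$-modules, so there is a $GL(\mathfrak g)$-equivariant homotopy $\chi$ with $1-\pi=b\chi+\chi b$. In particular $\pi$ and $\chi$ commute with $d$.

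Keep the product fixed, change $\Delta|_{\mathfrak g}$ by $\lambda^n\delta$, and change $\Phi$ by $\lambda^n\psi$. At order $\lambda^n$, the defects of multiplicativity, of (2.1) and of (2.2) change respectively by

$$d\delta,\qquad b\delta+d\psi,\qquad -b\psi.\tag{2.4}$$

A cocycle $\theta:\mathfrak g\to\bar U$ extends to a derivation of $U$. The map $\exp(\lambda^n\theta)$ and the twist $1+\lambda^nf$ change $(\Delta,\Phi)$ at order $\lambda^n$ by $(b\theta-df,\,bf)$.

If the three expressions (2.4) vanish, the homotopy formula gives

$$(\delta,\psi)=(\pi\delta,\pi\psi)+(b\theta-df,\,bf),\qquad \theta=\chi\delta,\quad f=\chi\psi,\tag{2.5}$$

and $d\theta=d\pi\delta=d\pi\psi=0$. The same formula holds, with $\theta=0$, when $\delta$ and $\psi$ have one tensor factor fewer.

### 2.3 A vanishing theorem

For $\mathfrak k\subset\mathfrak{gl}(W)$, the first prolongation $\mathfrak k^{(1)}(W)$ is the space of linear maps $P:W\to\mathfrak k$ with $P(v)w=P(w)v$.

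We use the following theorem of Cartan and Kobayashi–Nagano [17]. If $\mathfrak k$ is complex, semisimple and irreducible, and $\mathfrak k^{(1)}(W)\ne0$, then $\mathfrak k$ is $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$. The prolongation is then the traceless part of $S^2W^*\otimes W$, or $S^3W^*$. In both cases it is irreducible, its dimension exceeds $\dim W$, and its weights lie outside the root lattice.

**Lemma 1.** *Over $\mathbb C$, the module $\mathfrak h^{(1)}(V)$ has no weight in the root lattice.*

*Proof.* Write $V=\bigoplus V_i$ with $V_i$ irreducible, and let $\mathfrak h_i$ be the image of $\mathfrak h$ in $\mathfrak{gl}(V_i)$. For $v\in V_i$ and $w\in V_j$ with $i\neq j$, we have $P(v)w=P(w)v\in V_i\cap V_j=0$. By faithfulness, $\mathfrak h^{(1)}(V)$ therefore embeds in $\bigoplus\mathfrak h_i^{(1)}(V_i)$. *q.e.d.*

In the next lemma $\mathfrak k\subset\mathfrak{gl}(W)$ is complex and irreducible, hence reductive. Fix a nondegenerate invariant form with dual bases $X_r,X^r$, a Cartan subalgebra $\mathfrak t$, and simple roots $\alpha_i$. Let $w$ be a highest vector, of weight $\mu$.

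**Lemma 2.** *Let $A:\mathfrak k\to\mathrm{End}\,W$ be equivariant, and suppose that $\Theta=\sum A(X^r)\otimes X_r$ maps $\Lambda^2W$ into $S^2W$. Define $a\in\mathfrak t^*$ by $A(H)w=a(H)w$. Then:*

1. *$a$ determines $A$;*
2. *$(a,\alpha_i)=0$ if $(\mu,\alpha_i)=0$, and $(a,\alpha_i)=\frac12(a,\mu)$ otherwise;*
3. *if $\mathfrak k$ is semisimple, then $A=0$.*

*Proof.* (1) In a matrix element $\langle\xi,A(X)u\rangle$, write $u$ as lowering operators applied to $w$, and move them onto $X$ and $\xi$. Then write $\xi$ as raising operators applied to the lowest vector $w^*$ of $W^*$, and move these onto $X$. Only terms $\langle w^*,A(X')w\rangle$ remain, and they are determined by $a$.

(2) Choose root vectors with $(e_\beta,f_\beta)=1$ for $\beta>0$. Since $A(e_\beta)w=0$, equivariance gives

$$A(e_\beta)f_\beta w=(a,\beta)\,w.\tag{2.6}$$

If $(\mu,\alpha_i)=0$, then $f_{\alpha_i}w=0$, and so $(a,\alpha_i)=0$.

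Otherwise put $u=f_{\alpha_i}w$. Up to scale, $w\otimes u-u\otimes w$ is the only highest vector of weight $2\mu-\alpha_i$ in $W\otimes W$. It is therefore an eigenvector of $\Theta$, with eigenvalue zero by hypothesis. The coefficient of $w\otimes u$ in its image is $(a,\mu-\alpha_i)-(a,\alpha_i)$, which must vanish.

(3) With $A^r=A(X^r)$, the hypothesis reads

$$\sum\,(A^ru\wedge X_rv-A^rv\wedge X_ru)=0\qquad(u,v\in W).$$

Take the trace over $v$ and the second tensor factor. As $A^r$ and $X_r$ are traceless, this gives $\sum(X_rA^r+A^rX_r)=0$. Equivariance gives $\sum[X_r,A^r]=0$. Hence $\sum A^rX_r=0$.

Apply this to $w$. By (2.6), $(a,\mu)+\sum_{\beta>0}(a,\beta)=0$. By (2), the sum is a non-negative multiple of $(a,\mu)$. So $(a,\mu)=0$, then $a=0$, and finally $A=0$. *q.e.d.*

**Proposition 3.**

*(a) For $j=1,2$, every $\mathfrak h$-equivariant map $\delta:V\to\Lambda^j\mathfrak g$ with $d\delta=0$ takes values in $\Lambda^jV$.*

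*(b) For $j=2,3$, we have $(\Lambda^j\mathfrak g)^{\mathfrak g}\subset\Lambda^jV\oplus(\Lambda^{j-1}V\wedge\mathfrak h)$.*

*Proof.* We may complexify. The action of $V$ lowers the degree in $\mathfrak h$ by exactly one, so each such degree can be treated separately.

(b) A $V$-invariant element of $\Lambda^j\mathfrak h$ is zero by faithfulness. Contract an invariant element of $\Lambda^2\mathfrak h\wedge V$ with $\xi\in\mathfrak h^*$. The result $\sum Y_k\wedge w_k$ satisfies $\sum Y_kv\wedge w_k=0$ for all $v\in V$, so it belongs to $\mathfrak h^{(1)}(V^*)$. The equivariant map $\mathfrak h^*\to\mathfrak h^{(1)}(V^*)$ so obtained vanishes by Lemma 1.

(a) A cocycle $V\to\mathfrak h$ is an invariant of $\mathfrak h^{(1)}(V)$. A cocycle $V\to\Lambda^2\mathfrak h$ gives an equivariant map $\mathfrak h^*\to\mathfrak h^{(1)}(V)$. Both vanish by Lemma 1.

There remains $\delta(v)=\sum A^rv\wedge X_r$, for which the cocycle condition is

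$$\sum A^rv\wedge X_rv'=\sum A^rv'\wedge X_rv\quad\text{in }\Lambda^2V.\tag{2.7}$$

Let $A^r_{ji}:V_i\to V_j$ be the blocks of $A^r$. By equivariance a diagonal block involves only $\mathfrak h_i$, and it vanishes by Lemma 2.

Let $i\ne j$. The component of (2.7) in $V_j\otimes V_i$, for $v,v'\in V_i$, says that $A_{ji}$ defines an equivariant map $V_j^*\to\mathfrak h_i^{(1)}(V_i)$. The component in $\Lambda^2V_j$, for $v\in V_i$ and $v'\in V_j$, says that it also defines an equivariant map $V_i\to\mathfrak h_j^{(1)}(V_j^*)$.

Suppose $A_{ji}$ has a non-zero component along a simple ideal $\mathfrak h_*$. By equivariance, $\mathfrak h_*$ acts non-trivially on $V_i$ or on $V_j$. If it does so on $V_i$, the first map is non-zero. Then $\mathfrak h_i=\mathfrak h_*$ and $V_j^*\cong\mathfrak h_i^{(1)}(V_i)$, so $\mathfrak h_*$ acts non-trivially on $V_j$ as well. The converse follows in the same way. Hence both maps are non-zero, which gives $\dim V_j>\dim V_i>\dim V_j$, a contradiction. *q.e.d.*

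## 3. The deformed algebra of a momentum space

### 3.1 Normal deformations

Put $\mathfrak m=V^*$, $M=\mathfrak m[[\lambda]]$ and $H_1=\exp(\lambda\mathfrak h[[\lambda]])$. All maps on $M^n$ below are *regular*: they are power series in $\lambda$ with polynomial coefficients. For maps into $H_1$ this refers to the logarithm. Thus $S^{\otimes n}[[\lambda]]$ is the algebra of functions on $M^n$.

We write $x,y,z,t$ for the variables in the first four tensor factors. A subscript on an element of $H_1$ indicates the factor in which it is placed. In $U[[\lambda]]$ we have

$$g^{-1}f(x)\,g=f(gx),\qquad g\in H_1.\tag{3.1}$$

A *triple* consists of $\mathfrak h$-equivariant maps

$$*:M^2\to M,\qquad\tau:M^2\to H_1,\qquad c:M^3\to\lambda\Bbbk[[\lambda]].$$

We require $x*y\equiv x+y\pmod\lambda$ and $x*0=0*x=x$. We also require $\tau=1$ and $c=0$ whenever an argument is zero. A triple defines the following structure on $U[[\lambda]]$.

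1) *Commutators and counit:* undeformed.

2) *Coproduct:*

$$\Delta X=X\otimes1+1\otimes X\quad(X\in\mathfrak h),\qquad(\Delta f)(x,y)=f(x*y)\quad(f\in S).\tag{3.2}$$

3) *Coassociator:*

$$\Phi=e^{c(x,y,z)}\,\tau(x,y)_3^{-1}.\tag{3.3}$$

By equivariance, $\Delta$ is multiplicative for every triple. Abbreviate $\tau(x,y)$ to $\tau$. By (3.1), the two sides of (2.1) on $f\in S$ are $f(x*(y*z))$ and $f((x*y)*\tau z)$. The two sides of (2.2) are

$$\begin{gathered}
e^{c(x,y,z*t)+c(x*y,\tau z,\tau t)}\,\big[\tau(x*y,\tau z)\,\tau\big]_4^{-1}\,\tau_3^{-1},\\
e^{c(y,z,t)+c(x,y*z,\tau(y,z)t)+c(x,y,z)}\,\big[\tau(x,y*z)\,\tau(y,z)\big]_4^{-1}\,\tau_3^{-1}.
\end{gathered}\tag{3.4}$$

If the axioms hold, we call the resulting deformation *normal*.

Axiom (2.1) and the equality of the square brackets in (3.4) together say that

$$(x,g)(y,g')=\big(x*gy,\ \tau(x,gy)\,gg'\big)\tag{3.5}$$

is a group law on $L=M\times H_1$. This group acts transitively on $M=L/H_1$.

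To interpret the exponents in (3.4), let $D^n$ be the space of functions $C(m_0,\dots,m_n)$ which are invariant under $L$ and $\mathfrak h$, and which vanish when two consecutive arguments coincide. Put $\partial C=\sum(-1)^iC(\dots,\widehat{m_i},\dots)$. The formula

$$c(x_1,\dots,x_n)=C\big(0,\ x_1,\ x_1*x_2,\ x_1*(x_2*x_3),\ \dots\big)$$

identifies $D^n$ with $(\bar S^{\otimes n})^{\mathfrak h}[[\lambda]]$. For $n=3$, equality of the exponents in (3.4) is the equation $\partial C=0$.

A *normal equivalence* is an automorphism $f\mapsto f\circ\varphi$, $X\mapsto X$, followed by a twist

$$F=e^{f(x,y)}\,\eta(x)_2^{-1}.$$

Here $\varphi\equiv\mathrm{id}\pmod\lambda$ and $\eta:M\to H_1$ are equivariant, $\varphi(0)=0$, $\eta(0)=1$, and $f\in\lambda D^2$. By (2.3) and (3.1), the twist $\eta(x)_2^{-1}$ gives

$$\begin{gathered}
x*'y=x*\eta(x)y,\qquad c'(x,y,z)=c\big(x,\eta(x)y,\eta(x)\eta(y)z\big),\\
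\tau'(x,y)=\eta(x*'y)^{-1}\,\tau(x,\eta(x)y)\,\eta(x)\eta(y).
\end{gathered}\tag{3.6}$$

This is the triple obtained from the same $L$ and $C$ when the coset representatives $(x,1)$ are replaced by $(x,\eta(x))$; compare [15]. The twist $e^f$ adds $\partial f$ to $C$, and $\varphi$ changes the coordinates on $M$.

### 3.2 Momentum spaces

A *momentum space* is a pair $(\mathfrak l,\omega)$ of the following kind.

- $\mathfrak l=(\mathfrak h\oplus\mathfrak m)[[\lambda]]$ is a Lie algebra over $\Bbbk[[\lambda]]$ whose brackets $[\mathfrak h,\mathfrak h]$ and $[\mathfrak h,\mathfrak m]$ are the given ones. The remaining bracket is $[x,y]=T(x,y)+R(x,y)$, with $T(x,y)\in\lambda M$ and $R(x,y)\in\lambda\mathfrak h[[\lambda]]$.
- $\omega$ is a class in $H^3(\mathfrak l,\mathfrak h)$, the cohomology of the relative complex $(\Lambda^\bullet V)^{\mathfrak h}[[\lambda]]$.

Isomorphisms of momentum spaces are required to be the identity on $\mathfrak h$ and the identity modulo $\lambda$.

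Given $\mathfrak l$, the subalgebra $\mathfrak n=M\oplus\lambda\mathfrak h[[\lambda]]$ satisfies $[\mathfrak n,[\mathfrak n,\mathfrak l]]\subset\lambda\mathfrak l$. Its Campbell–Hausdorff series therefore converges to a regular map. Successive approximation gives a unique factorisation

$$\exp x\,\exp y=\exp(x*y)\,\tau(x,y).\tag{3.7}$$

The maps $*$ and $\tau$ are equivariant, and (3.5) is the group law of $\exp\mathfrak n$.

**Proposition 4.** *Normal deformations up to normal equivalence correspond bijectively to momentum spaces up to isomorphism. The class of $(\mathfrak l,\omega)$ has a representative $B(\mathfrak l,\omega)$ in which $*$ and $\tau$ are given by (3.7).*

*Proof.* Start with a normal deformation. In the coordinates $(x,\log g)$, formula (3.5) is a formal group law over $\Bbbk[[\lambda]]$. Its Lie algebra $\mathfrak l$ has the required form, with $T$ and $R$ the antisymmetrised bilinear terms of $*$ and $\log\tau$.

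The map $f_0\otimes\dots\otimes f_n\mapsto f_0\,df_1\wedge\dots\wedge df_n$ intertwines $\partial$ with the exterior derivative on $M$. It sends $D^\bullet$ to the invariant forms, that is, to the relative complex of $(\mathfrak l,\mathfrak h)$. This is the van Est map.

Modulo $\lambda$ it is antisymmetrisation on the complex $((\bar S^{\otimes\bullet})^{\mathfrak h},b)$, which is a quasi-isomorphism. Both complexes are complete and torsion-free, so the map itself is a quasi-isomorphism. Hence cocycles $C\in\lambda D^3$ modulo $\partial(\lambda D^2)$ correspond bijectively to classes $\omega=[C/\lambda]\in H^3(\mathfrak l,\mathfrak h)$.

By (3.6), normally equivalent deformations give isomorphic pairs. By (3.7), every pair occurs.

It remains to recover the deformation from the pair. In (3.5), the one-parameter subgroup $\exp(sx)=(u(s),g(s))$, for $x\in M$, solves equations

$$\dot u=x+O(\lambda),\qquad \dot g\,g^{-1}=O(\lambda),$$

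whose right-hand sides are regular in $x$ and $u$. They are solved order by order by integrating polynomials. So $u(1)$ and $g(1)$ are regular equivariant functions of $x$, congruent to $x$ and $1$ modulo $\lambda$.

Passing to the representatives $\exp x$ is therefore a normal equivalence, after which (3.7) holds. Finally, an isomorphism $\mathfrak l\to\mathfrak l'$ identifies the two groups and carries $\exp M$ to another regular equivariant set of representatives. It is thus induced by a normal equivalence. *q.e.d.*

We call $B(\mathfrak l,\omega)$ a *quasi-Hopf bicrossproduct*. Its product comes from the action of $\mathfrak h$ on the commutative algebra $S$, and its coproduct from the factorisation $L=\exp M\cdot H_1$. The factor $\tau$ measures the failure of $\exp M$ to be a subgroup.

## 4. Bicrossproduct structure of the affine deformations

Put $K^{0,j}=(\bar U^{\otimes j})^{\mathfrak h}$ and $K^{1,j}=\mathrm{Hom}_{\mathfrak h}(V,\bar U^{\otimes j})$ for $j\ge1$, and $K^{1,0}=0$. We regard elements of $K^{1,j}$ as cochains of $\mathfrak g$ which vanish on $\mathfrak h$. Consider the subspaces

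$$K_\circ^{0,j}=\big(\bar S^{\otimes(j-1)}\otimes(\bar S\oplus\mathfrak h)\big)^{\mathfrak h},\qquad K_\circ^{1,j}=\mathrm{Hom}_{\mathfrak h}(V,\bar S^{\otimes j}).$$

The leading variations of a triple form $K_\circ^{1,2}\oplus K_\circ^{0,3}$. The leading terms of normal equivalences form $K_\circ^{1,1}\oplus K_\circ^{0,2}$.

**Lemma 5.** *Let $j=2$ or $3$. Let $\delta\in K^{1,j-1}$ and $\psi\in K^{0,j}$ satisfy*

$$d\delta=0,\qquad b\delta+d\psi\in K_\circ,\qquad b\psi\in K_\circ.$$

*Then there are $\theta\in K^{1,j-2}$ with $d\theta=0$, and $f\in K^{0,j-1}$, such that $(\delta,\psi)-(b\theta-df,\,bf)$ lies in $K_\circ$.*

*Proof.* Use the identification $U=S(\mathfrak g)$. Define the *type* of a homogeneous cochain to be its degree in $\mathfrak h$ plus its number of arguments. The operators $b,d,\pi,\chi$ preserve the type, and $K_\circ$ is a graded subspace of the part of type at most one. We treat the two ranges of type separately.

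In type at least two, all the expressions (2.4) vanish. Proposition 3 gives $\pi\delta=\pi\psi=0$, and (2.5) finishes this case.

In type at most one, $K^{1,\bullet}$ coincides with $K_\circ^{1,\bullet}$. The $b$-cohomology of $K_\circ^{0,\bullet}$ in degree $i$ is

$$\big(\Lambda^iV\oplus(\Lambda^{i-1}V\otimes\mathfrak h)\big)^{\mathfrak h}.$$

The map $\pi$ sends it isomorphically onto the part of $(\Lambda^i\mathfrak g)^{\mathfrak h}$ of type at most one. The quotient of the corresponding part of $K^{0,\bullet}$ by $K_\circ^{0,\bullet}$ is therefore acyclic. So $\psi-bf\in K_\circ$ for some $f$ of type at most one. Both $\delta$ and $df$ lie in $K_\circ$ automatically. *q.e.d.*

The main result may now be stated.

**Theorem 1.** *Let $\mathfrak g=\mathfrak h\ltimes V$, with $\mathfrak h$ semisimple and $V$ faithful.*

*(a) Every affine deformation of $U\mathfrak g$ is equivalent to a quasi-Hopf bicrossproduct $B(\mathfrak l,\omega)$.*

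*(b) $B(\mathfrak l,\omega)$ and $B(\mathfrak l',\omega')$ are equivalent if and only if the two momentum spaces are isomorphic.*

*(c) A deformation whose product does not lower the degree in $V$ is affine. In particular, the Etingof–Kazhdan quantization of every Lie bialgebra structure on $\mathfrak g$ is affine.*

*Proof.* (a) Take the product undeformed. By Whitehead's lemma for the locally finite module $\bar U^{\otimes2}$, successive twists make $\mathfrak h$ primitive. Then $\Delta|_V$ is equivariant, and $\Phi$ is $\mathfrak h$-invariant by (2.1).

Suppose that $(\Delta,\Phi)$ agrees modulo $\lambda^n$ with the pair $(\Delta',\Phi')$ defined by some triple. The triple need not satisfy the axioms, and for $n=1$ we take the trivial one. Let $(\delta,\psi)\in K^{1,2}\oplus K^{0,3}$ be the difference at order $\lambda^n$.

Both coproducts are multiplicative, so $d\delta=0$. Since $(\Delta,\Phi)$ satisfies the axioms, $b\delta+d\psi$ and $b\psi$ are, up to sign, the defects of $(\Delta',\Phi')$ at order $\lambda^n$.

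On $V$, the defect of (2.1) for a triple takes values in $S^{\otimes3}[[\lambda]]$. In (3.4) the factor $\tau_3^{-1}$ is common to both sides, so the leading defect of (2.2) lies in $S^{\otimes3}\otimes(S\oplus\mathfrak h)$. Lemma 5 therefore applies with $j=3$.

After an $\mathfrak h$-invariant equivalence which is trivial modulo $\lambda^n$, the pair $(\delta,\psi)$ lies in $K_\circ$. It can then be absorbed into the triple, giving agreement modulo $\lambda^{n+1}$. The process converges to a normal deformation, and Proposition 4 applies.

(b) By Proposition 4, it suffices to show that equivalent normal deformations are normally equivalent. Let $(\sigma,F)$ be an equivalence between two of them.

For $u\in1+\lambda\bar U[[\lambda]]$, the pair

$$\big(\mathrm{Ad}\,u,\ \Delta(u)(u^{-1}\otimes u^{-1})\big)\tag{4.1}$$

is a self-equivalence of any deformation. If $u=1+\lambda^nu_0$, its leading term is $-(du_0,bu_0)$. By Whitehead's lemma, composing with such a pair makes $\sigma$ the identity on $\mathfrak h$. Then $F$ is $\mathfrak h$-invariant, since $\mathfrak h$ is primitive in both deformations.

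Suppose $(\sigma,F)$ is trivial modulo $\lambda^n$, with leading term $(\theta,f)\in K^{1,1}\oplus K^{0,2}$. Then $d\theta=0$. Moreover $(b\theta-df,\,bf)$ is the leading difference of two normal deformations, so it lies in $K_\circ$.

Apply Lemma 5 with $j=2$ to $(\theta,-f)$. It shows that $(\theta,f)$ is the sum of an element of $K_\circ$ and a term $(du_0,bu_0)$ with $u_0\in K^{0,1}$. Composing with (4.1) and with a normal equivalence makes $(\sigma,F)$ trivial modulo $\lambda^{n+1}$. The product of these normal equivalences converges, and it relates the two deformations.

(c) Grade $U$ by the degree in $V$. Suppose the product does not lower this degree and is undeformed modulo $\lambda^n$.

Carry out the proof of (a) modulo $\lambda^n$. It shows that, modulo $\lambda^n$, the coproduct arises from one of the form (3.2) by twists and exponentials of derivations. It is therefore the reduction of a counital multiplicative coproduct on the undeformed algebra $U[[\lambda]]$.

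By Lemma A(i) of the Appendix, the Hochschild class of the order $\lambda^n$ term of the product comes from $H^2(\mathfrak g,\mathfrak g)$. By Hochschild–Serre [18] this space is $H^2(V,\mathfrak g)^{\mathfrak h}$, which lies in degrees $-1$ and $-2$. Our class has no components of negative degree, so it is zero.

Choose a primitive and discard its components of negative degree. Transport by it makes the product undeformed modulo $\lambda^{n+1}$ and preserves the hypothesis. This proves the first claim.

By Whitehead's lemma, any cobracket on $\mathfrak g$ is the sum of a coboundary and a cocycle vanishing on $\mathfrak h$. The latter maps $V$ to $\Lambda^2V$ by Proposition 3. So no cobracket lowers the degree. The Etingof–Kazhdan product on $S(\mathfrak g)[[\lambda]]$ is given by universal formulae in the bracket and cobracket [12, Theorem 1.2]. It therefore does not lower the degree either. *q.e.d.*

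## 5. Applications

### 5.1 Hopf bicrossproducts

Suppose $\omega=0$ and $\mathfrak l$ contains a subalgebra $\mathfrak s=\{x+\vartheta x:x\in M\}$, where $\vartheta:M\to\lambda\mathfrak h[[\lambda]]$ is linear. Define $\eta$ by $\exp(x)\,\eta(x)\in\exp\mathfrak s$, and twist $B(\mathfrak l,0)$, taken with $c=0$, by $\eta(x)_2^{-1}$.

The computation (3.6) does not use equivariance of $\eta$. Since $\exp\mathfrak s$ is a subgroup, it gives $\Phi=1$ and

$$(\Delta f)(x,y)=f(x\circ y),\qquad \Delta X=X\otimes1+\beta(X),\qquad\beta(X)\in(S\otimes\mathfrak h)[[\lambda]].\tag{5.1}$$

Here $\circ$ is the group law of $\exp\mathfrak s$. This is Majid's Hopf bicrossproduct for the matched pair $(\mathfrak h,\mathfrak s)$, with coaction $\beta$.

### 5.2 The algebras $\mathfrak{iso}(p,q)$

Let $N=p+q\ge4$, and put $(x\wedge y)z=\langle y,z\rangle x-\langle x,z\rangle y$. For $\gamma\in\lambda\Bbbk[[\lambda]]$, the bracket $[x,y]=\gamma\,x\wedge y$ defines a momentum space of constant curvature. Call the corresponding Snyder algebra $B_\gamma$.

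For $a\in\lambda M$, the elements $\tilde x=x+x\wedge a$ satisfy

$$[\tilde x,\tilde y]=\langle a,y\rangle\tilde x-\langle a,x\rangle\tilde y+(\gamma-\langle a,a\rangle)\,x\wedge y.$$

For $\gamma=\langle a,a\rangle$ they span the $\kappa$-Minkowski Lie algebra. Then (5.1) is the $\kappa$-Poincaré bicrossproduct $U_a$ with deformation vector $a$. The algebras of [1] with non-degenerate metric correspond to $a$ along the last coordinate axis.

**Corollary 6.** *Every affine deformation of $\mathfrak{iso}(p,q)$ is equivalent to exactly one $B_\gamma$ with $\gamma$ zero or a monomial. If $pq\ne0$, or if $\Bbbk=\mathbb C$, every affine Hopf deformation is equivalent to some $U_a$. The algebras $U_a$ and $U_{a'}$ are equivalent if and only if $\langle a,a\rangle$ and $\langle a',a'\rangle$ have the same leading term.*

*Proof.* There is no non-zero equivariant map $\Lambda^2\mathfrak m\to\mathfrak m$, so $T=0$ and $\omega=0$. An equivariant $R$ is a multiple of $x\wedge y$, plus a multiple of its Hodge dual when $N=4$. The Hodge term makes $R(x,y)z$ totally antisymmetric, so the Jacobi identity excludes it.

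Isomorphisms rescale $\mathfrak m$ by elements of $1+\lambda\Bbbk[[\lambda]]$, and multiply $\gamma$ by their squares. The only invariant of $\gamma$ is thus its leading term.

Finally, $\pi$ of the first-order term of $\Phi$ is unchanged by equivalences. For a Hopf deformation this forces $\gamma\in\lambda^2\Bbbk[[\lambda]]$. Choose null vectors with $\langle n_+,n_-\rangle=1$ and put $a=\lambda n_++\frac{\gamma}{2\lambda}n_-$. Then $\langle a,a\rangle=\gamma$. *q.e.d.*

### 5.3 Hopf bicrossproducts do not always suffice

Let $\mathfrak h=\mathfrak{sl}_3\oplus\mathfrak{sl}_5$ act on $W=\mathrm{Hom}(\mathbb C^3,\mathbb C^5)$. Let $\mathfrak g$ be the contraction of $\mathfrak a=\mathfrak{sl}(W)=\mathfrak{sl}_{15}$ with respect to $\mathfrak h$.

**Proposition 7.** *There is an affine Hopf deformation of $U\mathfrak g$ such that no equivalent Hopf deformation has a Hopf subalgebra deforming $S$.*

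*Proof.* We first construct a Manin triple, using the Lie analogue of Ostrik's description of fibre functors [14]. Identify $\mathfrak g$ with the Lagrangian subalgebra $\mathfrak h\oplus\mathfrak h^\perp$ of $\mathfrak d=\mathfrak a\ltimes\mathfrak a^*$, where $\perp$ denotes the annihilator in $\mathfrak a^*$.

Let $\mathfrak p\subset\mathfrak a$ stabilise the line spanned by an injection $\mathbb C^3\to\mathbb C^5$. Then $\mathfrak f=\mathfrak p\cap\mathfrak h$ is isomorphic to the parabolic subalgebra of $\mathfrak{sl}_5$ with blocks $(3,2)$, of dimension $18$. Since $\dim\mathfrak h-18=14=\mathrm{codim}\,\mathfrak p$, we have $\mathfrak p+\mathfrak h=\mathfrak a$.

A parabolic subalgebra of $\mathfrak{sl}_n$ with two coprime blocks is Frobenius [19]. So there is $\zeta\in\mathfrak a^*$ such that $\zeta([\cdot,\cdot])$ is non-degenerate on $\mathfrak f$. Put $\mathfrak g'=e^{\mathrm{ad}\,\zeta}(\mathfrak p\oplus\mathfrak p^\perp)$, a Lagrangian subalgebra.

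An element of $\mathfrak g\cap\mathfrak g'$ projects to the kernel of that form on $\mathfrak f$. It therefore lies in $\mathfrak p^\perp\cap\mathfrak h^\perp=0$. Hence $(\mathfrak d,\mathfrak g,\mathfrak g')$ is a Manin triple. The Etingof–Kazhdan quantization of the resulting bialgebra $\mathfrak g$ is affine by Theorem 1.

Equivalent deformations have twist-equivalent classical limits [11]. So any equivalent Hopf deformation has its cobracket defined by another Lagrangian subalgebra $\mathfrak g''\subset\mathfrak d$ complementary to $\mathfrak g$. Let $\mathfrak s$ be the projection of $\mathfrak g''$ to $\mathfrak a$; then $\mathfrak s+\mathfrak h=\mathfrak a$.

If a Hopf subalgebra deforms $S$, the cobracket maps $V$ to $\Lambda^2V$. The annihilator of $V$ in $\mathfrak g''$ is then an ideal, so its projection $\mathfrak s\cap\mathfrak h$ is an ideal of $\mathfrak s$. This ideal acts trivially on $\mathfrak a/\mathfrak h$, hence is zero. Thus $\mathfrak s$ has codimension $32$ in $\mathfrak{sl}_{15}$.

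No such subalgebra exists. Let $n$ be the largest dimension of a composition factor of $W$ under $\mathfrak s$. If $n\le12$, the stabiliser of a composition series already has codimension at least $36$. So $n\ge13$.

A proper irreducible subalgebra of $\mathfrak{sl}_n$ has dimension at most $n(n+1)/2$ [20], which would force codimension at least $77$. Hence a Levi factor of $\mathfrak s$ contains a standardly embedded $\mathfrak{sl}_n$, and so a standard $\mathfrak{sl}_{13}$.

The $\mathfrak{sl}_{13}$-module $\mathfrak{sl}_{15}/\mathfrak{sl}_{13}$ is the sum of four simple modules of dimension $13$ and four trivial ones. The codimension of $\mathfrak s$ is therefore $13k+l$ with $0\le l\le4$, and $32$ is not of this form. *q.e.d.*

### 5.4 Which algebras can be deformed

**Corollary 8.** *Let $\Bbbk=\mathbb C$. Then $U\mathfrak g$ has an affine deformation inequivalent to the undeformed one if and only if at least one of the following holds:*

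- *$(\Lambda^3V)^{\mathfrak h}\ne0$;*
- *$\mathfrak g$ is the contraction, with respect to $\mathfrak h$, of a Lie algebra not isomorphic to $\mathfrak g$.*

*Proof.* The Chevalley involution identifies $\mathfrak g$ with $\mathfrak l_0=\mathfrak h\ltimes\mathfrak m$. For $\mathfrak l_0$ the relative differential is zero, so an invariant trivector gives a non-zero class $\omega$.

If $(T,R)$ defines a complex Lie algebra not isomorphic to $\mathfrak l_0$, consider $(\lambda T,\lambda^2R)$. It is not isomorphic to $\mathfrak l_0$ even over $\mathbb C((\lambda))$, by the Nullstellensatz. In either case Theorem 1(b) gives a non-trivial deformation.

Suppose neither condition holds. Every complex pair $(T,R)$ satisfying the Jacobi identity then defines an algebra whose radical is an abelian complement to $\mathfrak h$. These pairs thus form a single orbit of the group of equivariant linear automorphisms of $\mathfrak h\oplus\mathfrak m$ fixing $\mathfrak h$ pointwise. The orbit map is smooth, so every formal arc through $(0,0)$ lifts to an arc through the identity. Hence every momentum space is trivial. *q.e.d.*

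Apart from invariant trivectors, then, the algebras with non-trivial affine deformations are exactly the proper contractions.

## 6. Algebras containing the dilatation

An irreducible complex linear Lie algebra is either semisimple or of the form $\mathfrak h=\mathfrak h'\oplus\mathbb C1$, with $\mathfrak h'$ semisimple. We now treat the second case.

Call $\mathfrak g=\mathfrak h\ltimes V$ *parabolic* if it is a parabolic subalgebra of a simple Lie algebra, with nilradical $V$. The pairs $(\mathfrak h',V)$ for which this happens are [17]

$$\begin{gathered}
(\mathfrak{sl}_m\oplus\mathfrak{sl}_n,\ \mathbb C^m\otimes\mathbb C^n)\ \ (m,n\ge1),\qquad(\mathfrak{sl}_n,S^2\mathbb C^n),\qquad(\mathfrak{sl}_n,\Lambda^2\mathbb C^n),\\
(\mathfrak{so}_n,\mathbb C^n),\qquad(\mathfrak{so}_{10},\mathbb C^{16}),\qquad(\mathfrak e_6,\mathbb C^{27}).
\end{gathered}\tag{6.1}$$

In these cases the Drinfeld–Jimbo algebra with $q=e^z$ has a Hopf subalgebra $U_z(\mathfrak g)$ deforming $U\mathfrak g$. It is a bosonisation with a dilaton, like Majid's $q$-Poincaré algebra [21]. For simple $\mathfrak h'$, the list (6.1) is the one found in [10].

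**Theorem 2.** *If $\mathfrak g$ is parabolic, every deformation of $U\mathfrak g$ is equivalent to $U_z(\mathfrak g)$ for some $z\in\lambda\mathbb C[[\lambda]]$. Otherwise every deformation is equivalent to the undeformed one.*

*Proof.* We use the Hochschild–Serre spectral sequence, whose terms are $H^i(\mathfrak h)\otimes H^j(V,E)^{\mathfrak h}$ for $E=\Lambda^k\mathfrak g$. Only cochains of weight zero under the dilatation contribute. It follows that

$$H^2(V,\mathfrak g)^{\mathfrak h}=0,\qquad H^1(V,\mathfrak g)^{\mathfrak h}=\mathrm{End}_{\mathfrak h}V/\mathbb C1=0.$$

Also $(\Lambda^k\mathfrak g)^{\mathfrak g}\subset\Lambda^k\mathfrak h$ vanishes for $k\geq1$, by faithfulness. Hence $H^2(\mathfrak g,\mathfrak g)=0$, and $H^1(\mathfrak g,\Lambda^2\mathfrak g)$ embeds in the space of maps $A$ of Lemma 2.

The simple roots and $\mu$ span $\mathfrak t^*$. By Lemma 2, the number $(a,\mu)$ therefore determines $A$, so this space has dimension at most one.

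Suppose $A\neq0$, and normalise $(a,\mu)=2$. Let $I$ be the set of $i$ with $(\mu,\alpha_i)\ne0$. Then $(a,\alpha_i)$ is $1$ for $i\in I$ and $0$ otherwise. We may assume $\dim V>1$. Let $w'$ be a lowest vector, of weight $\mu'=w_0\mu$, where $w_0$ is the longest element of the Weyl group.

If $\mu-\mu'$ is a root, it is a dominant root which is not a fundamental weight. Then $V$ is the standard module of $\mathfrak{sl}_n$, its dual, or the standard module of $\mathfrak{sp}_{2n}$.

If $\mu-\mu'$ is not a root, only Cartan terms contribute to the coefficient of $w\wedge w'$ in $\Theta(w\wedge w')$. This coefficient is $(a,\mu')$, and it must vanish. So $(a,\mu-\mu')=2$.

Write $\mu|_{\mathfrak h'}=\sum_{i\in I} m_i\varpi_i$, and let $d_{ij}$ be the coefficient of $\alpha_j$ in $\varpi_i-w_0\varpi_i$. It is a positive integer when $i$ and $j$ belong to the same simple factor. The last equation becomes

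$$\sum_{i,j\in I}m_id_{ij}=2.$$

Either there are two simple factors, each with one node in $I$ and $m_i=d_{ii}=1$, or there is one factor with one node in $I$ and $m_id_{ii}=2$. The inverse Cartan matrices give the following, up to diagram automorphisms.

- $d_{ii}=1$ only for $(\mathfrak{sl}_n,\mathbb C^n)$.
- $d_{ii}=2$ only for the last four entries of (6.1) and for $(\mathfrak{sp}_{2n},\mathbb C^{2n})$, $n\ge2$.

In the symplectic case the adjoint module occurs once in $\mathrm{End}\,V$. So $\Theta$ is a combination of the identity and the Casimir tensor. The latter has different eigenvalues on the two summands of $\Lambda^2V$, which forces $\Theta=0$. Thus $A\ne0$ is possible only in the cases (6.1).

In those cases the standard cobracket is not a coboundary on $\mathfrak g$. Suppose it came from $r'\in\Lambda^2\mathfrak g$, and let $r$ be the standard skew $r$-matrix of the simple algebra. Then $r-r'$ would be invariant under a Borel subalgebra, hence invariant, hence zero. But $r\notin\Lambda^2\mathfrak g$.

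So $H^1(\mathfrak g,\Lambda^2\mathfrak g)\oplus(\Lambda^3\mathfrak g)^{\mathfrak g}$ is spanned by the first-order class of $U_z(\mathfrak g)$ in the parabolic case, and is zero otherwise.

Suppose a deformation agrees with $U_z(\mathfrak g)$ modulo $\lambda^n$. By Lemma A(i), the products can be matched modulo $\lambda^{n+1}$. Adding a multiple of $\lambda^n$ to $z$ cancels the class in Lemma A(ii), so the deformations can be matched modulo $\lambda^{n+1}$. Induction completes the proof. In the non-parabolic case the same argument applies with no parameter to adjust. *q.e.d.*

## 7. The group aspect

Theorem 1 also applies to quantum groups in the algebraic sense of [7], which involve no formal parameter. Let $G=H\ltimes V$, with $H$ a connected complex group with semisimple Lie algebra $\mathfrak h$. Grade $\mathcal O(G)$ by the polynomial degree along $V$.

**Theorem 3.** *Let $\mathcal B=\bigcup_{n\ge0}\mathcal B_n$ be a filtered complex Hopf algebra with $\mathrm{gr}\,\mathcal B=\mathcal O(G)$. Then its monoidal category of finite-dimensional comodules is equivalent to the category of finite-dimensional rational $G$-modules, with tensor product (3.2) and associativity (3.3) defined by a complex Lie algebra $\mathfrak l=\mathfrak h\oplus\mathfrak m$ and a class $\omega\in H^3(\mathfrak l,\mathfrak h)$.*

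The series involved terminate, because $V$ acts nilpotently on such modules.

*Proof.* Split the filtration, and put a factor $\lambda^j$ before the part of each structure map that lowers the degree by $j$. This gives a Hopf deformation of $\mathcal O(G)$.

By the Hochschild–Kostant–Rosenberg theorem [22], the splitting can be chosen so that the product is given by bidifferential operators. Multiplicativity then shows, order by order, that the coproduct is given by differential operators along the group multiplication. The transposed maps therefore preserve the space $U$ of distributions supported at the identity.

We obtain a Hopf deformation of $U$ which is *homogeneous*, in the sense that the coefficient of $\lambda^j$ raises the degree in $V$ by $j$. It is affine by Theorem 1(c).

Every choice in Sections 3 and 4 solves a linear equation compatible with this grading, so it can be made homogeneous. Hence there is a homogeneous equivalence with a homogeneous $B(\mathfrak l,\omega)$, and we may put $\lambda=1$.

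This yields an algebra map $U\to\mathcal B^*$. The composition factors of a finite-dimensional comodule are comodules over $\mathcal B_0=\mathcal O(H)$, so the comodule becomes a rational $G$-module. The transpose is therefore a coalgebra map $\mathcal B\to\mathcal O(G)$. It is filtered and induces the identity on the associated graded spaces, so it is bijective. The twist makes the resulting equivalence of categories monoidal. *q.e.d.*

## 8. Conclusions

For a semisimple homogeneous part, the question of [1] has a positive answer up to twist, provided that quasi-Hopf bicrossproducts are admitted. Proposition 7 shows that this proviso is necessary, even for Hopf deformations of a contracted simple algebra.

For irreducible $V$ over $\mathbb C$, Theorems 1 and 2 leave two mechanisms. Without the dilatation, affine deformations come from homogeneous momentum spaces, as for the $\kappa$-Poincaré algebra. With it, deformations come from parabolic subalgebras of quantum groups, as for the $q$-Poincaré algebra.

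We have not listed the individual Hopf algebras within a twist class, a problem which contains the classification of all triangular $r$-matrices on $\mathfrak g$. Nor have we treated general non-semisimple $\mathfrak h$. In particular, the Galilei algebra and $\mathfrak e(2)$ lie outside the theorems.

## Appendix: Comparison of two deformations

The following lemma is a form of the standard deformation theory of [11]. It holds for any finite-dimensional $\mathfrak g$.

**Lemma A.** *Consider two structures on $U[[\lambda]]$, each consisting of an associative product and a multiplicative counital coproduct. Suppose that both deform those of $U$ and that they agree modulo $\lambda^n$.*

*(i) The order $\lambda^n$ difference of the products has a class in $HH^2(U,\bar U)=H^2(\mathfrak g,\bar U)$, and this class comes from $H^2(\mathfrak g,\mathfrak g)$.*

*(ii) Suppose also that the structures belong to deformations agreeing modulo $\lambda^n$, and that the products agree modulo $\lambda^{n+1}$. Then their difference defines a class in $H^1(\mathfrak g,\Lambda^2\mathfrak g)\oplus(\Lambda^3\mathfrak g)^{\mathfrak g}$, which is additive in the difference. If it vanishes, an equivalence trivial modulo $\lambda^n$ makes the deformations agree modulo $\lambda^{n+1}$.*

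*Proof.* (i) The difference $m$ of the products is a Hochschild cocycle. Its class is represented by $\bar m(X,Y)=m(X,Y)-m(Y,X)$, for $X,Y\in\mathfrak g$. Let $\delta$ be the difference of the coproducts on $\mathfrak g$. Comparing the identity $\Delta[X,Y]=[\Delta X,\Delta Y]$ in the two structures gives $b\bar m=-d\delta$. Hence

$$\bar m=\pi\bar m+\chi b\bar m=\pi\bar m-d(\chi\delta),$$

and $\pi\bar m$ is a cocycle with values in $\mathfrak g$.

(ii) For the difference $(\delta,\psi)$, the expressions (2.4) vanish. The class is that of $(\pi\delta,\pi\psi)$. If it is zero, then $\pi\psi=0$ and $\pi\delta=-df_0$ with $f_0\in\Lambda^2\mathfrak g$. Since $bf_0=0$, formula (2.5) gives

$$(\delta,\psi)=\big(b\theta-d(f+f_0),\ b(f+f_0)\big).$$

This is the change produced by an equivalence which is trivial modulo $\lambda^n$. *q.e.d.*
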